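# Asymptotically flat Schwarzschild–Bach black holes of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, without numerical input, that Einstein–Weyl gravity has a connected family of static, spherically symmetric, asymptotically flat black holes whose horizon radii take all positive values, and which meets the Schwarzschild family at exactly one point. Previously, existence had been proved only near one radius, with computer assistance. The Bach parameter $b$ of an asymptotically flat non-Schwarzschild black hole takes precisely the values $b>-1$, $b\neq0$, and for $b\ge-\frac13$ it determines the black hole uniquely. There are no radially excited solutions, since the Bach tensor components have no nodes. We also show that each black hole has exactly one photon sphere, and we bound its temperature, entropy and mass. In particular, zero mass and every negative mass occur.

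## I. Introduction

In general relativity, Birkhoff's theorem leaves the Schwarzschild metric as the only spherical vacuum black hole. This changes when the action includes terms quadratic in the curvature, which are expected from quantum corrections and make the theory renormalizable [1]. The simplest example is *Einstein–Weyl gravity*, with Lagrangian proportional to $R-k\,C_{abcd}C^{abcd}$. Its vacuum field equations are

$$R_{ab}=4k\,B_{ab},\qquad B_{ab}\equiv\big(\nabla^c\nabla^d+\tfrac12R^{cd}\big)C_{acbd},\tag{1.1}$$

where $B_{ab}$ is the *Bach tensor*. They imply $R=0$, so their solutions remain solutions when an $R^2$ term is added to the action. We consider the non-tachyonic case $k>0$ and choose the unit of length so that $2k=1$.

Lü, Perkins, Pope and Stelle [2] found numerically that (1.1) has a second branch of asymptotically flat black holes. It crosses the Schwarzschild branch at a radius fixed by the Gross–Perry–Yaffe mode [3, 4]. The branch has since been approximated by continued fractions [5] and mapped numerically [6, 7], although the integration becomes unstable at small radii [3].

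Podolský, Švarc, Pravda and Pravdová [8, 9] gave the general solution near a horizon as an explicit power series. These *Schwarzschild–Bach* metrics depend on the horizon radius and on a *Bach parameter* $b$. The series does not reveal which parameters, if any, give an asymptotically flat spacetime, and the value of $b$ used in [8] was taken from numerical work. Recently, Goldstein and Jejjala [10] gave a computer-assisted existence proof at horizon radius $1$ and at sufficiently nearby radii. They left uniqueness open.

Here we treat the *whole parameter plane analytically*. The key observation is that the Bach tensor components obey a first-order system in which certain sign patterns, once reached, persist. We combine this with topological shooting, as used for Einstein–Yang–Mills black holes [11, 12], and with the comparison argument for cooperative systems [13].

## II. The black hole metric and the main result

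Following [8], we write the static spherically symmetric metric in the conformal-to-Kundt form

$$ds^2=\Omega^2(r)\big[d\theta^2+\sin^2\theta\,d\phi^2-2\,du\,dr+\mathcal H(r)\,du^2\big],\tag{2.1}$$

and we set

$$F\equiv-\mathcal H,\qquad W\equiv\tfrac16(\mathcal H''+2).\tag{2.2}$$

The function $W$ measures the Weyl curvature, $C_{abcd}C^{abcd}=12W^2/\Omega^4$. The areal radius is $\rho=\Omega$. In the standard form $-h\,dt^2+d\rho^2/f+\rho^2(d\theta^2+\sin^2\theta\,d\phi^2)$, the metric functions are $h=\Omega^2F$ and $f=F\Omega'^2/\Omega^2$.

By a *black hole* we mean a solution that is smooth on an interval $[r_h,r_*)$, with $\Omega>0$, $F(r_h)=0$, and $F>0$ for $r>r_h$. The two parameters of [8] are

$$\rho_h\equiv\Omega(r_h),\qquad b\equiv W(r_h)-1.\tag{2.3}$$

We call the black hole *asymptotically flat* if $\Omega\to\infty$ and $W\to0$ as $r\to r_*$. This is much weaker than the usual definition, but it will be shown to imply the usual fall-off.

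For $b>-1$, put $W_0\equiv\min(1+b,\frac12)$ and

$$\rho_+(b)\equiv\sqrt{2(1+b)},\qquad
\rho_-(b)\equiv\begin{cases}\sqrt{(64b+144)/243}\,,& b\ge0,\\[2pt] \tfrac12\sqrt{W_0}\;e^{-4-4/W_0},& b<0.\end{cases}\tag{2.4}$$

**Theorem.** *There is a radius $\rho_c$, with $\frac{16}{27}<\rho_c^2<2$, for which the following statements hold.*

**(a) Existence.** *An asymptotically flat black hole with $b\ne0$ exists for every horizon radius $\rho_h\neq\rho_c$. One also exists for every $b>-1$, $b\ne0$. The set of their parameters $(\rho_h,b)$, with the point $(\rho_c,0)$ added, has a connected subset that covers all $\rho_h>0$ and all $b>-1$.*

**(b) Structure.** *Every asymptotically flat black hole with $b\neq0$ has $b>-1$ and $\rho_-(b)<\rho_h<\rho_+(b)$. Outside the horizon $\Omega'>0$, and the Bach components $\mathcal B_1$ and $\mathcal B_1+\mathcal B_2$ defined in Sec. III have the sign of $-b$. After a constant rescaling of $t$, there is a constant $M$ such that, for every $c<1$,*

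$$f=1-\frac{2M}{\rho}+O(e^{-c\rho}),\qquad h=1-\frac{2M}{\rho}+O(e^{-c\rho}).\tag{2.5}$$

**(c) Uniqueness.** *For each $b\ge-\frac13$, $b\neq0$, there is exactly one asymptotically flat black hole. Its radius depends continuously on $b$ and tends to $\rho_c$ as $b\to0$.*

The proof occupies Secs. III–V.

## III. The field equations

For the metric (2.1), Eqs. (1.1) reduce to [8, 9]

$$\Omega\Omega''-2\Omega'^2=\tfrac16\mathcal B_1\mathcal H^{-1},\qquad
\Omega\Omega'\mathcal H'+3\Omega'^2\mathcal H+\Omega^2=\tfrac16\mathcal B_2,$$

together with the trace equation $\mathcal H\Omega''+\mathcal H'\Omega'+W\Omega=0$. Here $\mathcal B_1\equiv\mathcal H\mathcal H''''$ and $\mathcal B_2\equiv\mathcal H'\mathcal H'''-\frac12\mathcal H''^2+2$ are the two independent components of the Bach tensor.

### A. Second-order form and convergence at the horizon

Introduce

$$U\equiv W-\tfrac12\Omega^2,\qquad \Phi\equiv2W-3W^2-\Omega^2 .$$

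The two field equations become

$$U''=-3\Omega'^2,\qquad F'U'=3F\Omega'^2+\Phi.\tag{3.1}$$

In particular, *$U$ is concave*. Together with (2.2) and the trace equation, they give

$$F''=2-6W,\qquad (F\Omega')'=W\Omega,\qquad (FU')'=\Phi.\tag{3.2}$$

Conversely, let $\mathcal C\equiv F'U'-3F\Omega'^2-\Phi$. Equations (3.2) imply $\mathcal C'=F'(U''+3\Omega'^2)$ and $F(U''+3\Omega'^2)=-\mathcal C$. Hence $(F\mathcal C)'=0$, and $\mathcal C\equiv0$ when there is a regular horizon. For black holes, (3.2) is therefore equivalent to the field equations.

The horizon cannot be degenerate (see also [10]). Indeed, $F=F'=0$ in (3.2) would give $W=\Phi=0$, and so $\Omega=0$. We may thus use the affine freedom in $r$ to set $r_h=-1/\rho_h$ and $F'(r_h)=1/\rho_h$, as in [8]. With $s=r-r_h$ and $F=sA$, Eqs. (3.2) read

$$A(s)=\frac1{\rho_h}+s\int_0^1(1-\xi)\,[2-6W(\xi s)]\,d\xi,$$

$$\Omega'(s)=\frac1{A(s)}\int_0^1(W\Omega)(\xi s)\,d\xi,\qquad U'(s)=\frac1{A(s)}\int_0^1\Phi(\xi s)\,d\xi .$$

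Integrating once more gives a fixed-point problem for $(\Omega,U)$ on $|s|\le\epsilon$. On a fixed ball about the horizon values, its Lipschitz constant in the supremum norm is $O(\epsilon)$. For small $\epsilon$ it is a contraction, both on continuous and on holomorphic functions, locally uniformly in the complexified parameters.

Each pair $(\rho_h,b)$ thus determines *a unique solution, analytic in $(r,\rho_h,b)$*. Its Taylor series is the series of [8], which consequently converges near the horizon for all parameter values. An explicit radius of convergence for $\rho_h=1$, $|b|\le0.37$ is given in [10].

### B. First-order system in the areal radius

At the horizon $F'\Omega'=W\Omega$, so $\Omega'(r_h)>0$ exactly when $b>-1$. In that case we use $\tau\equiv\ln(\rho/\rho_h)$ as the independent variable and denote $d/d\tau$ by a dot. Let $[0,\tau_*)$ be the maximal interval on which the solution is regular, $\Omega'>0$, and $F>0$ for $\tau>0$. Define

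$$a\equiv\frac{F'\Omega'}{\Omega},\qquad g\equiv\frac{\Omega'}{\Omega^2},\qquad V\equiv\rho^2+W,\qquad v\equiv-\dot U,$$

and the following measures of the deviation from the Schwarzschild geometry:

$$z\equiv W+f-1,\qquad x\equiv W-2f-a,\qquad q\equiv\frac{d(\rho W)}{d\rho},\qquad y\equiv\frac xf,\qquad w\equiv q+2z.\tag{3.3}$$

Note that $v=V-q=\rho^2-\dot W$. The field equations give

$$\mathcal B_1=-6\rho^2x,\qquad \mathcal B_1+\mathcal B_2=-6\rho^2z,\qquad y=\frac{W''}{\Omega'^2}=\frac{\dot g}{g},\tag{3.4}$$

so $y$ is regular at the horizon. The metric is recovered from $h=\rho^2F=f/g^2$ and $dr=d\tau/(\rho g)$.

The first two equations of (3.2) determine $\dot f$ and $\dot a$. The first equation of (3.1), with $U'=-\rho gv$, determines $\dot v$. We obtain

$$\dot f=W+x,\qquad \dot W=q-W,\qquad \dot a=2-6W+a+ay,\qquad \dot v=3\rho^2-(1+y)v.\tag{3.5}$$

Differentiating (3.3) then gives

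$$\dot z=q+x,\qquad \dot q=vy,\qquad \dot x=w-x-ay,\tag{3.6}$$

and hence, with $P\equiv\rho^2(z-x)=\rho^2(a+3f-1)$,

$$\dot w=2q+2x+vy,\qquad f\dot y=w+(f-2W)y,\qquad \dot P=\rho^2ay.\tag{3.7}$$

The second equation of (3.1) reads $-av=3f\rho^2+\Phi$. This *constraint* can be rewritten as

$$(\rho^2-2W)\,z=Vx+aq=vx+(W-2f)\,q,\tag{3.8}$$

or as

$$aw=(\rho^2-4f)\,z-(V+2z)\,x.\tag{3.9}$$

At the horizon $f=x=0$, and

$$a=W=1+b,\quad z=b,\quad q=-\frac{2bU}{W},\quad y=\frac{b\rho_h^2}{2W^2},\quad v=\frac{3W^2-2U}{W}.\tag{3.10}$$

By (3.5), $\dot v>0$ wherever $v=0$, so *once $v$ is positive it stays positive*. Since $3W^2-2U=W(3W-2)+\rho^2$, it follows that

$$v>0\ \text{ on }[0,\tau_*)\qquad\text{if } b\ge-\tfrac13\ \text{ or }\ U(r_h)\le0.\tag{3.11}$$

We will also use $\eta\equiv F'/\sqrt F=a/\sqrt f$. With $d\ell=d\tau/\sqrt f$ and $\ell=0$ on the horizon, it satisfies

$$\frac{d\eta}{d\ell}=2-6W-\tfrac12\eta^2.\tag{3.12}$$

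## IV. Vanishing Bach tensor: factoring out Schwarzschild

For $b=0$, the unique solution of Sec. III A is the Schwarzschild metric. It has $W=1-f=e^{-\tau}$, and all the quantities (3.3) vanish. It is asymptotically flat for every $\rho_h$, so a direct shooting argument might find nothing else. We remove it by dividing by $b$:

$$(\hat z,\hat x,\hat q,\hat y,\hat w,\hat P)\equiv b^{-1}(z,x,q,y,w,P).\tag{4.1}$$

These functions extend analytically to $b=0$, where they describe a static linear perturbation of Schwarzschild.

Regard $f,W,a,v,V$ as given coefficients. Then Eqs. (3.6)–(3.8) are linear and homogeneous, so they also hold for the hatted functions, for all $b>-1$. The initial values are

$$\hat z(0)=1,\qquad \hat y(0)>0,\qquad \hat q(0)=-\frac{2U(r_h)}{1+b},\qquad \hat P(0)=\rho_h^2.\tag{4.2}$$

Since (3.6) is a regular linear system for $\tau>0$, the functions $\hat z,\hat x,\hat q$ never vanish simultaneously.

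## V. Non-vanishing Bach tensor: global Schwarzschild–Bach black holes

### A. Three classes of solutions

We define three subsets of the parameter domain $\rho_h>0$, $b>-1$.

- **Class $\Sigma_+$:** for some $\tau'<\tau_*$, we have $\hat y>0$ on $[0,\tau']$ and $\hat q(\tau')>0$.
- **Class $\Sigma_-$:** for some $\tau'<\tau_*$, we have $\hat q<0$ on $[0,\tau']$ and $\hat y(\tau')<0$.
- **Class $\Sigma_0$:** $\hat y>0>\hat q$ on the whole of $[0,\tau_*)$.

These sets are mutually disjoint. By continuous dependence on the parameters, *$\Sigma_+$ and $\Sigma_-$ are open*.

**Lemma 1.** *If $\hat y>0>\hat q$ on $[0,\tau_0)$, where $\tau_0<\tau_*$, then $\hat z>0$ on $[0,\tau_0]$.*

*Proof.* For $b\le0$ the function $\rho W$ is non-decreasing, so $W>0$ on $[0,\tau_0]$.

Suppose that $\tau_1\le\tau_0$ is the first zero of $\hat z$. At this point $\hat x\ge0\ge\hat q$, the two are not both zero, and $\hat q+\hat x=\dot{\hat z}\le0$. Hence $\hat q(\tau_1)<0$.

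If $W(\tau_1)\le0$, then $b>0$ and $v>0$. This makes $v\hat x+(W-2f)\hat q$ positive, contradicting (3.8). Thus $W(\tau_1)>0$, and $a\hat q=-V\hat x$ gives $a(\tau_1)\ge0$. If $a(\tau_1)=0$, then $x=z=0$, so $W=2f=\frac23$ and $\dot a=-2$. In either case $a>0$ just before $\tau_1$.

Let $\tau_2$ be the last zero of $a$ before $\tau_1$, or $\tau_2=0$ if there is none. We claim that $\hat P(\tau_2)>0$. At the horizon this is (4.2). At a zero of $a$, Eq. (3.8) gives $V(\hat z-\hat x)=3W\hat z$, and $W>0$ there (for $b>0$ because $W=2f+x$). This proves the claim.

By (3.7), $\hat P$ increases on $[\tau_2,\tau_1]$. This contradicts $\hat P(\tau_1)=-\rho^2\hat x\le0$. ∎

**Lemma 2.** *Every $(\rho_h,b)$ with $b>-1$ belongs to one of the three classes. If $\rho_h\ge\rho_+(b)$, it belongs to $\Sigma_+$.*

*Proof.* The condition $\rho_h\ge\rho_+(b)$ means $U(r_h)\le0$. Then $\hat q(0)\ge0$, and $\dot{\hat q}(0)>0$ by (3.11). Hence $\hat x,\hat q,\hat w$ are positive for small $\tau>0$, and the solution is in $\Sigma_+$.

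Now let $U(r_h)>0$. If the solution is not in $\Sigma_0$, the product $\hat y\hat q$ has a first zero $\tau_0>0$. By Lemma 1, $\hat z(\tau_0)>0$. There are two cases.

(i) *$\hat q=0<\hat x$ at $\tau_0$.* Then $(\rho^2-2W)\hat z=V\hat x$. If $V\le0$, then $W<0$ and the left side is positive, which is impossible. So at $\tau_0$ we have $v=V>0$, $U<0$ and $\dot{\hat q}>0$. The solution is in $\Sigma_+$, and $\hat x,\hat q,\hat w>0$ just after $\tau_0$.

(ii) *$\hat x=0$ at $\tau_0$.* Then $\hat w=\dot{\hat x}\le0$, so $\hat q\le-2\hat z<0$. If $\hat w=0$, Eqs. (3.6) and (3.7) give $\ddot{\hat x}=2\hat q<0$. This would make $\hat x$ negative just before $\tau_0$. Hence $\hat w<0$. The solution is in $\Sigma_-$, and $\hat x,\hat q,\hat w<0$ just after $\tau_0$. ∎

### B. Class $\Sigma_0$ is asymptotically flat

**Lemma 3.** *In the class $\Sigma_0$ we have $\tau_*=\infty$. The functions $\hat z,\hat x,\hat q$ are $O(e^{-c\rho})$ for every $c<1$, and (2.5) holds.*

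*Proof.* By Lemma 1, $\hat z>0$ everywhere. For $b=0$ the background is explicit, and only Step 3 is needed.

*Step 1: global existence.* Suppose $\tau_*<\infty$. We first show that, near $\tau_*$, $W$ is bounded and $f$ is bounded away from zero.

For $b>0$, $q$ is negative and increasing, so $\dot W=q-W$ keeps $W$ bounded. Wherever $f\le\frac12$, the inequality $z>0$ gives $W>\frac12$, and so $\dot f>0$.

For $b<0$, we have $W\ge(1+b)e^{-\tau}$ and $W+f<1$. By (3.12), $\eta$ is bounded above near $\tau_*$. Hence $\dot f=2W-\eta\sqrt f-2f$ is positive whenever $f$ is small enough.

In both cases the linear equation

$$\frac{d}{d\tau}\Big(\frac af\Big)=\frac{2-6W}{f}+\Big(1-\frac Wf\Big)\frac af$$

now bounds $a/f$, and therefore $y=(W-a)/f-2$. The linear equations $\dot f=W+yf$, $\dot q=y(V-q)$ and $\dot g=yg$ then bound $f$, $q$ and $\ln g$. The solution extends beyond $\tau_*$ with $F>0$ and $\Omega'>0$, a contradiction.

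*Step 2: limits.* The function $v$ is eventually positive. For $b>0$ this is (3.11). For $b<0$, $U$ would otherwise be non-decreasing, contradicting $W<1$.

Thus $|q|$ eventually decreases, and $q$ has a limit $q_\infty$. Consequently $W\to q_\infty$, $v=\rho^2+o(1)$, and $\int^\infty v|y|\,d\tau<\infty$. In particular, $g$ has a limit $g_\infty>0$.

Next we use $\frac{d}{d\tau}(f/g)=W/g$. Since $\rho W$ is monotone, $W$ eventually has a fixed sign, so $f/g$ is eventually monotone. It is also bounded. For $b<0$ this follows from $0<f<1$, and for $b>0$ from $f>0$ and $W\le(1+b)e^{-\tau}$. Hence $f$ converges and $q_\infty=0$.

It follows that $z$ converges. The last expression in (3.8) is $fvy+(W-2f)q$, which tends to zero along some sequence $\tau\to\infty$. Therefore $z\to0$ and $f\to1$.

*Step 3: decay.* Put $E\equiv\hat z-\hat q/\rho=|\hat z|+|\hat q|/\rho$. The constraint (3.8) gives $\hat x=\hat z+o(1)E$. Equations (3.6) then give

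$$\frac{d\hat z}{d\rho}=\frac{\hat q}{\rho}+o(1)E,\qquad \frac{d}{d\rho}\Big(\frac{\hat q}{\rho}\Big)=\hat z+o(1)E .$$

Hence $dE/d\rho=-(1+o(1))E$, which proves the exponential decay. So $\rho W$ converges exponentially to a constant $2M$, and $g$ converges exponentially to $g_\infty$. Since $f=1-W+z$, and $h=f\,g_\infty^2/g^2$ after rescaling $t$, we obtain (2.5). By (3.5) and (3.6), the derivatives of the remainders decay in the same way. ∎

### C. No other solution is asymptotically flat

**Lemma 4.** *An asymptotically flat black hole with $b\ne0$ has $b>-1$ and belongs to $\Sigma_0$.*

*Proof. Step 1: $\Omega'>0$ everywhere.* Otherwise let $r_0\ge r_h$ be the first point with $\Omega'\le0$. There $F\Omega'=0$, and the second equation of (3.2) gives $W\le0$. By (3.1), $F'U'=\Phi<0$ at $r_0$.

We claim that $U'(r_0)<0$. For $r_0=r_h$ this follows from $F'>0$. For $r_0>r_h$, the alternative is $U'(r_0)>0$. Concavity would then make $U$, and hence $W$, increasing on $[r_h,r_0]$. This contradicts $W(r_h)>0\ge W(r_0)$.

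Thus $U'<0$ for all $r\ge r_0$, and $W<0$ just after $r_0$. As long as $W<0$, the equation $(F\Omega')'=W\Omega$ keeps $\Omega'<0$, and so $W'=U'+\Omega\Omega'<0$. Hence $W$ stays negative and decreasing, and it cannot tend to zero.

It follows that $b>-1$ and $\tau_*=\infty$.

*Step 2: a persistent sign pattern.* Suppose that at some $\tau>0$

$$v>0,\qquad\text{and } x,\ q,\ w\ \text{ are non-zero and have the same sign}.\tag{5.1}$$

While (5.1) holds, $|q|$ and $|w|$ increase, by (3.6) and (3.7). Moreover $x$ cannot reach zero, because $\dot x=w$ there. So (5.1) holds for all larger $\tau$. The equation $\dot W=q-W$ then prevents $W\to0$.

*Step 3: the classes $\Sigma_\pm$ reach (5.1).* The proof of Lemma 2, with (3.11), shows this in all cases but one. The exception is case (ii) with $b<0$ and $v(\tau_0)<0$. At $\tau_0$ we then have $x=0$, $z<0$, $q>0$ and $w>0$.

Since $W\to0$ forces $U\to-\infty$, the function $v$ has a zero $\tau_1>\tau_0$. On $[0,\tau_1]$ we have $v\le0$, so $U\ge U(r_h)>0$ and $q=V-v>0$.

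Let $\Gamma\equiv\rho^2-4f$, so that $\dot\Gamma=-4(U+x)$. At $\tau_0$, Eq. (3.8) gives $aq=-2Uz>0$. Thus $a>0$, and (3.9) gives $\Gamma(\tau_0)<0$. On $(\tau_0,\tau_1]$, as long as $w>0$, we have $x>0$ and therefore $\Gamma<0$.

At a first zero of $w$ in this interval we would have $z=-q/2<0$ and $V+2z=v\le0$. Equation (3.9) would then read $0=\Gamma z-vx>0$, which is impossible. Hence $x,q,w>0$ at $\tau_1$, and (5.1) holds just afterwards. ∎

Lemmas 3 and 4 show that *the asymptotically flat non-Schwarzschild black holes are exactly the points of $\Sigma_0$ with $b\neq0$*.

### D. Existence for every radius and every $b>-1$

**Lemma 5.** *If $\rho_h\le\rho_-(b)$, the solution belongs to $\Sigma_-$.*

*Proof.* Since $\rho_-<\rho_+$, we have $U(r_h)>0$. Suppose that the solution is in $\Sigma_+$ or $\Sigma_0$. By case (i) of Lemma 2, or by Lemma 3, $U$ has a first zero $\tau_1$, and $\hat y>0>\hat q$ on $[0,\tau_1]$. On this interval $W>0$, and (3.8) gives $a\hat q=-2U\hat z-V\hat x<0$. Hence

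$$a>0\quad\text{on }[0,\tau_1].\tag{5.2}$$

*The case $b\ge0$.* Let the subscript $1$ denote values at $\tau_1$. From $W_1=\frac12\rho_1^2$, $a_1>0$ and $x_1\ge0$ we get $f_1<\frac14\rho_1^2$. Since $\rho W$ is non-increasing, $W\ge\rho_1^3/(2\rho)$ on $[0,\tau_1]$, and so

$$f_1\ge\int_0^{\tau_1}W\,d\tau\ge\tfrac12\rho_1^2\Big(\frac{\rho_1}{\rho_h}-1\Big).$$

These two bounds give $\rho_1<\frac32\rho_h$. By (3.7) and (5.2), $P$ is non-decreasing, so

$$0\le b\rho_h^2\le P_1\le\rho_1^2z_1<\rho_1^2\big(\tfrac34\rho_1^2-1\big)<\tfrac94\rho_h^2\big(\tfrac{27}{16}\rho_h^2-1\big).$$

This says that $\rho_h>\rho_-(b)$, a contradiction.

*The case $b<0$.* Here $\rho_h^2<W_0/4$. Let $I$ be the part of $[0,\tau_1]$ on which $\rho^2\le W_0/4$. By (3.1), $F'W'=P+2W-3W^2$, and (5.2) gives $P>-\rho^2$. Therefore, on $I$,

$$\eta\,\frac{dW}{d\ell}=F'W'>\frac{W_0}{4}\qquad\text{whenever } W_0\le W\le\tfrac12 .$$

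So on $I$ the function $W$ cannot fall below $W_0$, nor below $\frac12$ once it has reached that value. In particular $U>0$ on $I$, so $I$ ends where $\rho^2=W_0/4$.

By (3.12), $d\eta/d\ell<2-\frac12\eta^2$, which implies $\eta\le2\coth\ell$. Thus $dW/d\ell>\frac18W_0\tanh\ell$ while $W\le\frac12$. Since $\ln\cosh\ell>\ell-1$, we get $W\ge\frac12$ for $\ell\ge1+4/W_0$.

From then on $d\eta/d\ell\le-1-\frac12\eta^2$. The function $\eta$ can therefore stay positive, as (5.2) requires, only for a further length $\pi/\sqrt2<3$. Hence $\ell<4+4/W_0$ on $I$.

Finally, $z<0$ gives $f<1$, so $\tau\le\ell$. At the end of $I$ this yields $\frac12\sqrt{W_0}<\rho_he^{4+4/W_0}$. Again $\rho_h>\rho_-(b)$, a contradiction. ∎

Because $\Sigma_\pm$ are open and disjoint, *every path from $\Sigma_-$ to $\Sigma_+$ meets $\Sigma_0$*. We apply this to two families of paths.

- For fixed $b>-1$, let $\rho_h$ run from $\rho_-(b)$ to $\rho_+(b)$.
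- For fixed $\rho_h>0$, let $b$ run from a value with $\rho_-(b)\ge\rho_h$ down to $\frac12\rho_h^2-1$.

Thus $\Sigma_0$ contains a point with any prescribed $b>-1$, and a point with any prescribed $\rho_h>0$. All its points satisfy $\rho_-(b)<\rho_h<\rho_+(b)$. Together with Lemmas 1, 3, 4 and Eq. (3.4), this proves part (b) of the Theorem.

### E. Uniqueness for a given Bach parameter

The comparison of two solutions requires control of

$$\Theta\equiv q+2W(1-y)-2=f\,(\dot y-2-y).$$

This function vanishes at the horizon and, in the class $\Sigma_0$, tends to $-2$ at infinity. By (3.5)–(3.7),

$$\dot\Theta=\Psi-\frac{2W}{f}\,\Theta,\qquad \Psi\equiv vy+2(1-y)q-6W.\tag{5.3}$$

**Lemma 6.** *In the class $\Sigma_0$ with $b\ge-\frac13$, $b\ne0$, we have $y<1$ and $\Theta\le0$ everywhere.*

*Proof.* Recall from (3.11) that $v>0$.

*The case $b>0$.* At the horizon $y<b/(1+b)<1$, because $\rho_h<\rho_+(b)$. With $\Xi\equiv q+3f-2$ we have

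$$f\dot y=\Xi-(2W-f)(y-1),\qquad \dot\Xi=vy+3W+3fy .$$

For $y\ge1$, we get $\dot\Xi\ge v+3(1+z)>0$. At a first point with $y=1$ we would have $\Xi\ge0$. Then $y$ would exceed $1$ and could never return to it, since $\Xi$ would remain positive. This contradicts $y\to0$, so $0<y<1$.

Suppose now that $\Theta>0$ on some maximal interval. The interval is bounded, and $\Theta$ vanishes at both ends. On it $W>0$ and $\dot y>2$, so

$$\dot\Psi=\dot y\,(v-2q)+3\rho^2y+vy(1-3y)+6(W-q)>v(1-y)(2+3y)>0 .$$

At the maximum of $\Theta$, Eq. (5.3) gives $\Psi>0$. Hence $\dot\Theta=\Psi>0$ at the right endpoint, which is impossible.

*The case $-\frac13\le b<0$.* Here $y<0$, $q>0$ and $W>0$. By (3.4), $W$ is concave in $r$, and $W(r_h)\ge\frac23$.

Since $a\to-2$, the function $a$ has a first zero. There $\dot a\le0$ gives $W\ge\frac13$, and (3.8) gives $\rho^2>2W\ge\frac23$. By concavity, $W\ge\frac13$ up to this point. Therefore

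$$W<\tfrac13\quad\text{implies}\quad\rho^2>\tfrac23.\tag{5.4}$$

At the horizon, (5.3) gives $3\dot\Theta=\Psi$. It thus suffices to show that $\Psi<0$ wherever $\Theta=0$. At such a point, put $K\equiv1-y>1$. Then $2WK=2-q$ and $\Psi=-(K-1)v+2qK-6W$.

If $W\ge\frac12$, then $2qK=q(2-q)/W\le2<6W$, so $\Psi<0$.

If $W<\frac12$, concavity gives $\dot W<0$. Hence $q<W$ and $v>\rho^2$, so

$$\Psi<-(K-1)\rho^2+2W(K-3).$$

For $W\ge\frac13$ the right side is negative because $K<1/W\le3$. For $W<\frac13$ it is negative because $\rho^2>2W$, by (5.4). ∎

**Lemma 7.** *For each $b\ge-\frac13$, the class $\Sigma_0$ contains only one point.*

*Proof.* Suppose that two solutions in $\Sigma_0$, labelled $1$ and $2$, have the same $b$, and that $\Delta\equiv\rho_{h,2}^2-\rho_{h,1}^2>0$. We compare them at equal $\tau$.

First let $b\ne0$. Put $p\equiv\dot W$, so that $\dot p=(\rho^2-p)y-p$ and $w=p+3W+2f-2$. For any quantity $X$, write $\delta X\equiv\operatorname{sgn}(b)\,(X_2-X_1)$. Subtracting the equations of the two solutions gives, exactly,

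$$\begin{aligned}
\delta\dot W&=\delta p,\\
\delta\dot f&=\delta W+f_2\,\delta y+y_1\,\delta f,\\
\delta\dot p&=v_2\,\delta y+|y_1|\,\Delta\,e^{2\tau}-(1+y_1)\,\delta p,\\
f_2\,\delta\dot y&=\delta p+(3-2y_1)\,\delta W-\frac{\Theta_1}{f_1}\,\delta f+(f_2-2W_2)\,\delta y .
\end{aligned}\tag{5.5}$$

By (3.11) and Lemma 6, the source term and all the off-diagonal coefficients are non-negative.

At the horizon, (3.10) gives $\delta W=\delta f=0$ and

$$\delta p=\frac{|b|\,\Delta}{1+b}>0,\qquad \delta y=\frac{|b|\,\Delta}{2(1+b)^2}>0 .$$

So all four differences are positive for small $\tau>0$. While they are positive, each obeys an inequality $\delta\dot X\ge C(\tau)\,\delta X$, with $C$ continuous for $\tau>0$. None of them can therefore reach zero. Thus $\delta W$ is positive and increasing for all $\tau>0$, which contradicts $W_1,W_2\to0$.

For $b=0$, both solutions have the same $W(\tau)$ and $f(\tau)$. With $\delta X\equiv X_2-X_1$, we find

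$$\delta\dot{\hat z}=\delta\hat q+f\,\delta\hat y,\qquad
\delta\dot{\hat q}=v_2\,\delta\hat y+\hat y_1\Delta\,e^{2\tau},\qquad
f\,\delta\dot{\hat y}=\delta\hat q+2\,\delta\hat z+(f-2W)\,\delta\hat y .$$

The initial values are $(\delta\hat z,\delta\hat q,\delta\hat y)=(0,\Delta,\Delta/2)$. The same argument makes $\delta\hat z$ positive and increasing, contradicting Lemma 3. ∎

We can now complete the proof of the Theorem. Define $\rho_c$ by requiring that $(\rho_c,0)$ be the unique point of $\Sigma_0$ with $b=0$. By (2.4), $\frac{16}{27}<\rho_c^2<2$. For $\rho_h\neq\rho_c$, the point of $\Sigma_0$ found in Sec. V D must have $b\neq0$. This proves the existence statements in (a).

The set $\Sigma_0$ is closed in the parameter domain and lies between $\rho_-$ and $\rho_+$. Over $b\ge-\frac13$ it is a graph, by Lemma 7, and so it is the graph of a continuous function. This proves (c).

For connectedness, take $-1<b_1<0<b_2$ and the rectangle $[\rho_-(b_1),\rho_+(b_2)]\times[b_1,b_2]$. Since $\rho_\pm$ are non-decreasing, its two sides of constant $\rho_h$ lie in $\Sigma_-$ and $\Sigma_+$, respectively. We use a standard fact of plane topology: a compact subset of a rectangle that meets every path between two opposite sides contains a connected set joining the other two sides.

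Hence $\Sigma_0$ contains a connected set joining $b=b_1$ to $b=b_2$. Each such set contains $(\rho_c,0)$, so their union is connected. The union covers all $b>-1$. It also covers all $\rho_h>0$, because $\rho_+\to0$ as $b\to-1$ and $\rho_-\to\infty$ as $b\to\infty$. This completes the proof. ∎

At $(\rho_c,0)$, the hatted functions form a regular, decaying static perturbation of the Ricci tensor of Schwarzschild. This is the Lichnerowicz mode of [3, 4], for which $\rho_c^2\approx0.7677$ was found numerically. The bounds (2.4) also describe the two ends of the family: $b\to-1$ as $\rho_h\to0$, while $b$ is of order $\rho_h^2$ as $\rho_h\to\infty$.

## VI. Observable effects: photon sphere and tidal forces

From now on we consider any asymptotically flat black hole with $b\neq0$.

Circular null geodesics lie at the critical points of $h/\rho^2\propto F$. The derivative $F'=a/(\rho g)$ is positive at the horizon and negative at large $\rho$. Its number of zeros, counted with multiplicity, is therefore odd. It also tends to zero at $r_*$, which is finite because $dr=d\tau/(\rho g)$.

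If $F'$ had three zeros in $(r_h,r_*)$, Rolle's theorem would give a zero of $F''''=-6\Omega'^2y$. This is impossible in $\Sigma_0$. *Each black hole therefore has exactly one photon sphere.*

By (3.7), $\hat P$ increases from $\rho_h^2$ up to the photon sphere, and then decreases to zero. Thus $\hat P>0$, which means

$$0<\frac xz=\frac{\mathcal B_1}{\mathcal B_1+\mathcal B_2}<1\qquad\text{for }\rho>\rho_h.\tag{6.1}$$

In the equation of geodesic deviation derived in [8], the Bach tensor contributes a relative acceleration per unit separation. In our variables it equals $z/\rho^2$ in the radial direction and $x/(2\rho^2)$ in the transverse directions. Both contributions *stretch* a cloud of test particles when $b>0$ and *compress* it when $b<0$, everywhere outside the horizon. The transverse effect is always less than half of the radial one.

## VII. Thermodynamical properties: temperature, entropy, mass

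With $t$ normalized at infinity, $h=f\,g_\infty^2/g^2$. At the horizon $df/d\rho=(1+b)/\rho_h$. The *temperature* is therefore

$$T=\frac{1+b}{4\pi\rho_h}\,\exp\int_0^\infty y\,d\tau.\tag{7.1}$$

Since $\frac{d}{d\rho}[\rho(1-f)]=-(z+x)$, the *mass* is given by

$$2M=\rho_h-\int_{\rho_h}^\infty(z+x)\,d\rho.\tag{7.2}$$

The functions $x,y,z$ have the sign of $b$. Compared with the Schwarzschild black hole of equal area, a black hole with $b>0$ is thus *hotter and lighter*, and one with $b<0$ is *colder and heavier*. A related link between the temperature and the sign of the Yukawa tail was observed numerically in [6].

The Wald *entropy*, in the normalization of [2, 8] with $G=1$, is $S=\pi(\rho_h^2-2b)$. The inequality $\rho_h<\rho_+(b)$ is therefore the universal bound

$$S<2\pi,\tag{7.3}$$

that is, $S<4\pi k$ when $k$ is restored.

For $b>0$ we can bound the mass on both sides. Since $\dot z>q\ge q(0)>-2b$, we have $z\ge b(1-2\tau)$. The range $0\le\tau\le\frac12$ then contributes at least $(2\sqrt e-3)\,b\rho_h>\frac14b\rho_h$ to the integral in (7.2).

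For the lower bound, Eqs. (3.5), (3.6) and (3.8) give

$$\mathcal M\equiv\rho W-\frac{vz-2fq}{\rho},\qquad \dot{\mathcal M}=\frac{q^2+vyz-2q(z-x)}{\rho}.$$

The derivative is positive by (6.1), and $\mathcal M\to2M$ at infinity. Hence $2M$ exceeds the horizon value of $\mathcal M$, which follows from (3.10). Altogether,

$$\rho_h-\frac{b(1+3b)}{\rho_h}<2M<\rho_h\Big(1-\frac b4\Big)\qquad(b>0).\tag{7.4}$$

Combining this with (2.4), *every non-Schwarzschild black hole with $\rho_h^2\ge10$ has negative mass*. For large $\rho_h$, the ratio $-M/\rho_h^3$ lies between two positive constants.

Along the branch $b>0$ we have $2M=\inf_\tau\rho(1-f)=\sup_\tau\mathcal M$. At fixed $\tau$, both functions are continuous in $b$. So $M$ is both upper and lower semicontinuous, and hence continuous. By (7.4), $M\to\rho_c/2$ as $b\to0$ and $M\to-\infty$ as $b\to\infty$. Thus *every mass below $\rho_c/2$ is attained, and in particular a black hole with $M=0$ exists*.

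As a check, consider the solution $\rho_h=1$, $b\approx0.3633$, $2M\approx0.55$ of [2, 8, 10]. For this $b$, our bounds give $0.68<\rho_h^2<2.73$ and $0.24<2M<0.91$. By part (c) of the Theorem, it is the only asymptotically flat black hole with its value of $b$.

Two uniqueness questions remain open. We have not proved uniqueness for $-1<b<-\frac13$, where we do not control the signs of the coefficients in (5.5). Nor have we shown that $\rho_h$ is monotone in $b$, which is needed for uniqueness at a prescribed horizon radius.
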